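# The levels at which screening operators cut out a W-algebra

Claude

*Autonomous unpublished manuscript*

**Abstract.** Genra proved that at generic level the affine W-algebra $\mathcal W^k(\mathfrak g,f)$ is the joint kernel of screening operators. For every simple Lie algebra, nilpotent element and good grading, we determine exactly the levels at which this holds. We also give a modified statement valid at all levels, and an explicit range of levels for Lie superalgebras.

## 1. Results

Let $\mathfrak g$ be a simple complex Lie algebra, with invariant form normalized by $(\theta|\theta)=2$. Let $f$ be nilpotent and let $\mathfrak g=\bigoplus_{j\in\frac12\mathbb Z}\mathfrak g_j$ be a good grading for $f$. Choose a Cartan subalgebra $\mathfrak h\subset\mathfrak g_0$ and compatible simple roots $\Pi=\Pi_0\sqcup\Pi_{1/2}\sqcup\Pi_1$. Put
$$\mathcal W=\mathcal W^k(\mathfrak g,f),\qquad \kappa=k+h^\vee,\qquad \kappa_\beta=\frac{2\kappa}{(\beta|\beta)}.$$

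There are two standard embeddings $\mathcal W\subset\mathcal F^I_0$, indexed by $I\in\{\Pi_0,\varnothing\}$. For $\kappa\ne0$, each comes with screening operators $Q_\beta$, $\beta\in\Pi\setminus I$.

* For $I=\Pi_0$, the embedding is the Miura map into $V^{\tau_k}(\mathfrak g_0)\otimes\mathcal N$, where $\mathcal N$ is the neutral free-field algebra of $\mathfrak g_{1/2}$. The $Q_\beta$ are the operators $Q_{[\beta]}$ of [G1].
* For $I=\varnothing$, one composes with the Wakimoto realization of $V^{\tau_k}(\mathfrak g_0)$. The $Q_\beta$ are those of [G2].

The question is when
$$\mathcal W=\bigcap_{\beta\in\Pi\setminus I}\ker Q_\beta. \tag{$*$}$$

### Previous results

Feigin and Frenkel proved $(*)$ for principal $f$ and generic $k$ [FF]. Genra proved it for all $f$ and generic $k$ [G1, Theorem A], [G2]. The first of these papers also covers superalgebras. Here "generic" excludes an unspecified countable set.

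The Wakimoto resolution is exact at every irrational level [ACL, AF]. This gives $(*)$ at those levels for principal $f$ [AF], and the same resolution underlies [G2].

At rational levels I know only of special cases. The main one is $\kappa=1/m$ with $\mathfrak g$ simply laced and $f$ principal: see [A] for rank one, [AM, Conjecture 3.1] for the conjecture in higher rank, and Sugimoto [Su].

### New results

Call a simple root $\beta$ **resonant** if $\kappa_\beta=p/q$ with coprime integers $p\ge2$ and $q\ge1$.

**Theorem 1.** *Let $\kappa\neq0$ and $I\in\{\Pi_0,\varnothing\}$. Then $(*)$ holds if and only if no $\beta\in\Pi\setminus I$ is resonant.*

Thus $(*)$ holds for all $\kappa\notin\mathbb Q_{\ge0}$, including all negative rational $\kappa$. If $f\ne0$, it fails at every admissible level.

Let $r^\vee$ be the lacing number. By [GK], $V^k(\mathfrak g)$ is non-simple exactly when $r^\vee\kappa\in\mathbb Q_{\ge0}\setminus\{1/m:m\ge1\}$. This gives the following.

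**Corollary.** *Let $\kappa\ne0$, and suppose that $\Pi\setminus I$ contains a root of minimal length (for example, $I=\varnothing$). Then $(*)$ holds if and only if $V^k(\mathfrak g)$ is simple.*

There is also a statement with no exceptional levels. For $\kappa_0\in\mathbb C$, let $K_\beta^{\lim}\subset\mathcal F^I_0$ be the space of values $A(\kappa_0)$ of polynomial families $A(\kappa)$ satisfying $Q_\beta A(\kappa)=0$ for all $\kappa\neq0$.

**Theorem 2.** *At every level, including the critical level, $\mathcal W=\bigcap_{\beta\in\Pi\setminus I}K^{\lim}_\beta$.*

For principal $f$, this is a fibrewise form of the description by Virasoro subalgebras in [BFN, Appendix B]. I claim novelty for general $f$.

**Theorem 3.** *Let $\mathfrak g$ be a Lie superalgebra as in [G1], and let $\Lambda\subset\mathbb C$ be the $\mathbb Q$-span of the inner products of its roots. Then [G1, Theorem A] holds for every $\kappa\notin\Lambda$.*

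Here $\Lambda=\mathbb Q$ unless $\mathfrak g=D(2,1;\alpha)$ with $\alpha$ irrational. Unlike Theorem 1, Theorem 3 is not claimed to be sharp.

Sections 3–4 prove Theorem 2 and the "if" part of Theorem 1. Sections 5–6 prove the "only if" part. Section 7 proves Theorem 3.

## 2. Standard facts

### Notation and symbols

Write $\mathfrak g=\mathfrak n^-\oplus\mathfrak h\oplus\mathfrak n$, with Borel subalgebras $\mathfrak b,\mathfrak b^-$ and Weyl group $W$. The groups of $\mathfrak n$, $\mathfrak g_{>0}$ and $\mathfrak n\cap\mathfrak g_0$ are $N$, $N_+$ and $N_0$, so $N=N_+N_0$. For a dominant integral weight $\mu$, let $V_\mu$ be the simple $\mathfrak g$-module and $\mathbb V_\mu$ the induced Weyl module of $\widehat{\mathfrak g}$. We write $Z_\infty$ for the arc space of a variety $Z$.

We use Li's filtration [Li]: $F^d$ is spanned by the normally ordered monomials containing at least $d$ derivatives. Homomorphisms of vertex algebras preserve it. For the algebras below it is separated, and $\operatorname{gr}V=\mathcal O(Z_\infty)$ with $Z=\operatorname{Spec}V/F^1V$. The *symbol* of $v\in F^d\setminus F^{d+1}$ is its class in $\operatorname{gr}^d$. For a subspace $K$, we write $\operatorname{gr}K$ for the span of its symbols.

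Modules are filtered in the same way. For $n\geq 0$ one has $a_{(-n-1)}F^d\subset F^{d+n}$ and $a_{(n)}F^d\subset F^{d-n}$.

For a principal open subset $U$ of an affine space, $\mathcal D(U)$ is the $\beta\gamma$-system on $U$. It is generated by functions $g(\gamma)$ and fields $a_i$ with $[a_{i\,\lambda}g]=\partial g/\partial\gamma_i$.

The Heisenberg algebra $\pi$ has fields $b_h$, $h\in\mathfrak h\cong\mathfrak h^*$, with $[b_{h\,\lambda}b_{h'}]=\kappa(h|h')\lambda$. Its Fock module $\pi_\mu$ has highest weight vector $e^\mu$, and $Te^\mu=\kappa^{-1}b_{\mu(-1)}e^\mu$.

### Wakimoto modules

We use the following facts from [Fr] and from [G2] with its appendix.

**(A)** For $I=\Pi_0$, put $N^I=N_+$ and let $E_\mu$ be the Weyl module of $V^{\tau_k}(\mathfrak g_0)$ with highest weight vector $e^\mu$. For $I=\varnothing$, put $N^I=N$ and $E_\mu=\pi_\mu$. Set $\mathbb W^I_\mu=\mathcal D(N^I)\otimes E_\mu$. There are homomorphisms
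$$V^k(\mathfrak g)\to\mathbb W^{\Pi_0}_0\to\mathbb W^\varnothing_0,$$
polynomial in $\kappa$. The second is the Wakimoto map for $\mathfrak g_0$.

It extends to $\widehat{\mathfrak g}$-maps $\mathbb W^{\Pi_0}_\mu\to\mathbb W^\varnothing_\mu$, which are injective in depth zero. They are injective in all depths if $\mu\perp\Pi_0$, or if $\mu$ is integral and $\kappa$ is irrational. The depth-zero part of $\mathbb W^\varnothing_\mu$ is the contragredient Verma module.

On symbols, $V^k(\mathfrak g)\to\mathbb W_0^\varnothing$ is induced by the projection to $\mathfrak g$ of
$$\widetilde X=\{(x,n):n\in N,\ x\in\operatorname{Ad}(n)\mathfrak b^-\}\cong T^*N\times\mathfrak h .$$
This is the big cell of the Grothendieck–Springer space $\widetilde{\mathfrak g}$.

**(B)** Let $\kappa\ne0$ and $\beta\notin I$, and let $e^R_\alpha$ denote the currents of right translations. The screening vector $\xi_\beta\in\mathbb W^I_{-\beta}$ has depth one. For $I=\varnothing$ it is $e^R_\beta e^{-\beta}$. For $I=\Pi_0$ it is $\sum_{\alpha\in[\beta]}e_\alpha^R\otimes x_\alpha$, in the notation of [G1]. The second vector maps to the first, with $x_\alpha$ going to $e^{-\beta}$ times the coefficient of $e_\alpha$ in $\operatorname{Ad}(n_0)e_\beta$.

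For $\mu\perp I$, skew-symmetry and the Heisenberg vertex operators define an intertwiner $Y(\xi_\beta,w)$ from $\mathbb W^I_\mu$ to $\mathbb W^I_{\mu-\beta}$. Its exponents lie in $-(\mu|\beta)/\kappa+\mathbb Z$, and
$$[x_{(n)},Y(\xi_\beta,w)]=\partial_w\big(w^nY(x_{(1)}\xi_\beta,w)\big),\qquad x\in\mathfrak g. \tag{1}$$
For $I=\Pi_0$, this follows from the case $I=\varnothing$ at irrational $\kappa$, and then at all $\kappa\ne0$ by continuity. Hence $S_\beta=\operatorname{Res}_wY(\xi_\beta,w)$ is a $\widehat{\mathfrak g}$-map when $(\mu|\beta)/\kappa\in\mathbb Z$.

**(C)** Let $C(M)$ be the BRST complex of $M$ and $H_f(M)$ its cohomology. On $C(\mathbb W^I_\mu)$, the differential involves only $\mathcal D(N_+)$, the ghosts and $\mathcal N$. One has $H_f(\mathcal D(N_+))=\mathcal N$. Up to normalization, $e^R_\alpha$ has class $\Phi_\alpha$ if $\alpha$ has degree $\frac12$, and class $(f|e_\alpha)$ if $\alpha$ has degree $1$.

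Put $\mathcal F^I_\mu=H^0_f(\mathbb W^I_\mu)$. Then
$$\mathcal F^{\Pi_0}_\mu=\mathcal N\otimes E_\mu,\qquad \mathcal F^\varnothing_\mu=\mathcal D(N_0)\otimes\mathcal N\otimes\pi_\mu,\qquad Q_\beta=H_f^0(S_\beta).$$
On $\mathcal F_0^\varnothing$ we have $Q_\beta=\operatorname{Res}_wY(P_\beta e^{-\beta},w)$, where
$$P_\beta=\begin{cases}e^R_\beta,&\beta\in\Pi_0,\\ \Phi_{\operatorname{Ad}(n_0)e_\beta},&\beta\in\Pi_{1/2},\\ (f|\operatorname{Ad}(n_0)e_\beta),&\beta\in\Pi_1.\end{cases}$$
All $P_\beta$ are nonzero. In the last case, $\operatorname{Ad}(N_0)e_\beta$ spans a weight space of $\mathfrak g_1$ for the centre of $\mathfrak g_0$, and $f$ pairs nontrivially with each such space because $[f,\mathfrak g_0]=\mathfrak g_{-1}$.

The algebra $\mathcal W$ has free generators that are polynomial in $\kappa$. So the generic theorem gives $\mathcal W\subset K_\beta^{\lim}$ at all levels, and $\mathcal W\subset\ker Q_\beta$ for $\kappa\ne0$.

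### The classical Miura map

Let $\mathcal S$ be the Slodowy slice, so that $N_+\times\mathcal S\cong f+\mathfrak g_{\ge-1/2}$. We choose the sign in $\mathfrak g^*\cong\mathfrak g$ so that the BRST constraints define this affine space. Then $\operatorname{gr}\mathcal W=\mathcal O(\mathcal S_\infty)$ [KW, Ar]. Also $\operatorname{gr}\mathcal F_0^\varnothing=\mathcal O(X_\infty)$, where
$$X=\{(x,n)\in\widetilde X: n\in N_0,\ x\in f+\mathfrak g_{\ge-1/2}\}\cong T^*N_0\times\mathfrak g_{-1/2}\times\mathfrak h.$$
On symbols, $\mathcal W\subset\mathcal F_0^\varnothing$ is induced by the map $m:X\to\mathcal S$ sending $(x,n)$ to the $N_+$-conjugate of $x$ in $\mathcal S$.

## 3. Descent on arc spaces

The next argument is in the spirit of the computation of invariants on arc spaces in [BD, §2.4].

Call a subspace $B$ with $\mathcal O(\mathcal S_\infty)\subset B\subset\mathcal O(X_\infty)$ **$\beta$-even** if there exist

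* an open set $X'\subset X$ meeting $\{\beta=0\}$,
* an involution $\sigma$ of $X'$ lying over the reflection $s_\beta$ of $\mathfrak h$, and
* a $\sigma$-invariant morphism $X'\to Z$,

such that every element of $B$, restricted to $X'_\infty$, is pulled back from $Z_\infty$.

**Lemma 4.** *If $B$ is $\beta$-even for every $\beta\in\Pi$, then $B=\mathcal O(\mathcal S_\infty)$.*

*Proof.* We first recall the geometry [Sl]. Let $\widetilde{\mathcal S}\subset\widetilde{\mathfrak g}$ be the preimage of $\mathcal S$. The maps $G\times\widetilde{\mathcal S}\to\widetilde{\mathfrak g}$ and $\widetilde{\mathcal S}\to\mathfrak h$ are smooth. Conjugation by $N_+$ identifies $X$ with an open subset of $\widetilde{\mathcal S}$.

The variety $\widetilde{\mathcal S}$ and its divisors $D_\alpha=\{\alpha=0\}$ are smooth. They are also connected, since the standard $\mathbb C^*$-action contracts them into the connected Springer fibre, which they contain. Hence they are irreducible.

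The preimage $Y\subset\widetilde{\mathcal S}$ of the regular elements is $\mathcal S^{\rm reg}\times_{\mathfrak h/W}\mathfrak h$, so $W$ acts on $Y$. The complement of $Y$ has codimension at least two, because the non-regular elements of $\mathfrak b$ do.

Let $\sigma$ be the involution attached to $\beta$. It preserves $m$, since $B\supset\mathcal O(\mathcal S)$, and it lies over $s_\beta$. Therefore $\sigma=s_\beta$ on $X'\cap Y$. Thus every $\varphi\in B$ is a $W$-invariant rational function on $Y_\infty$.

Over a dense open set $\mathcal S^\circ\subset\mathcal S$, the map $m$ is a $W$-torsor. Arc spaces commute with étale base change, so $\varphi$ descends to $\mathcal S^\circ_\infty$. In linear coordinates on $\mathcal S$, it is a polynomial in the derivatives of the coordinates, with coefficients in $\mathbb C(\mathcal S)$. We show that these coefficients have no pole along any prime divisor $D\subset\mathcal S$.

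An equation of $D$ pulls back to a nonconstant polynomial on the affine space $X$. It therefore vanishes on a prime divisor $D'\subset X$. This divisor meets $Y$, so it dominates $D$. There are two cases.

* If $D'$ lies in no $D_\alpha$, then $m$ is étale at the generic point of $D'$.
* Otherwise $D'$ is dense in some $D_\alpha$. Choose a simple root $\beta\in W\alpha$. Then $D_\beta$ also dominates $D$. Choose an $s_\beta$-stable affine open set $U\subset X'\cap Y$ meeting $D_\beta$. The map $U/s_\beta\to\mathcal S$ is étale at the generic point of $D_\beta$, by base change from $\mathfrak h/s_\beta\to\mathfrak h/W$. By hypothesis, $\varphi$ is regular on $(U/s_\beta)_\infty$.

In both cases there is an étale map $U'\to\mathcal S$ whose image contains the generic point of $D$, such that $\varphi$ is regular on $U'_\infty=U'\times_{\mathcal S}\mathcal S_\infty$. So the coefficients have no pole along $D$. ∎

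## 4. The local form of one screening operator

Write $\pi=\pi^\perp\otimes\pi^\beta$, corresponding to $\mathfrak h=\beta^\perp\oplus\mathbb C\beta$. Let $\mathrm{Vir}_\beta\subset\pi^\beta$ be generated by
$$:\!b_\beta^2\!:+\,(2\kappa-(\beta|\beta))\,\partial b_\beta .$$
The symbols $\partial^n(\beta^2)$ are algebraically independent. So $\operatorname{gr}\mathrm{Vir}_\beta=\mathbb C[\partial^n(\beta^2):n\ge0]$ for every $\kappa$. In each conformal weight, $\mathrm{Vir}_\beta$ is thus a subbundle of $\pi^\beta$ over the whole $\kappa$-line.

We need the known rank-one case:
$$\ker\big(\operatorname{Res}_wY(e^{-\beta},w):\pi^\beta\to\pi^\beta_{-\beta}\big)=\mathrm{Vir}_\beta\quad\text{if }\kappa\ne0\text{ and }\beta\text{ is not resonant}. \tag{2}$$
To see this, put $t=\kappa_\beta$. The central charge is $1-6(t-1)^2/t$, and $e^{-\beta}$ has conformal weight $1$. By the Kac determinant formula, the corresponding Verma module is reducible only if $rt-s=\pm(t+1)$ for some integers $r,s\ge1$. This forces $t\in\mathbb Q_{\ge0}$. For other $t$ the target is simple, so the nonzero screening operator is onto, and (2) follows from characters. For $t=1/m$ with $m\ge2$, (2) is [A, Proposition 2.1]. For $t=1$, the operator is a root vector of $\mathfrak{sl}_2$ acting on the zero weight space of the $A_1$ lattice algebra, so it is again onto.

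**Proposition 5.** *Let $\beta\in\Pi$, and work in $\mathcal F^\varnothing_0$. If $\kappa\ne0$ and $\beta$ is not resonant, then $\operatorname{gr}\ker Q_\beta$ is $\beta$-even. At every level, $\operatorname{gr}K_\beta^{\lim}$ is $\beta$-even.*

*Proof.* We absorb $P_\beta$ into the exponential. Similar changes of variables are used in inverse Hamiltonian reduction; see [Fe].

**Step 1.** After localizing $\mathcal D(N_0)\otimes\mathcal N$ and applying an isomorphism independent of $\kappa$, we may assume that this algebra is $\mathcal D(U)$ and that $P=P_\beta$ is an invertible function on $U$.

If $\beta\in\Pi_1$, then $P$ is already a nonzero function, and we invert it.

If $\beta\in\Pi_{1/2}$, choose Darboux generators $y_i,y_i^*$ of $\mathcal N$ such that
$$P=\sum_i(g_iy_i+g_i'y_i^*),\qquad g_i,g_i'\in\mathcal O(N_0),\quad g_1\ne0.$$
After inverting $g_1$, choose a symmetric matrix of functions $c_{ij}$ with $\sum_ic_{ij}g_i=-g_j'$. The zero mode of $\frac12\sum c_{ij}y_i^*y_j^*$ is a derivation whose square kills all generators. Its exponential sends $P$ to $\sum g_iy_i$. This is a function of the commuting coordinates $(\gamma,y)$, and we invert it.

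If $\beta\in\Pi_0$, use product coordinates on $N_0$ whose rightmost factor is $\exp(\gamma_\beta e_\beta)$. Any two homogeneous coordinate systems differ by rescalings and triangular substitutions $\gamma_\alpha\mapsto\gamma_\alpha+g$. These substitutions lift to the automorphisms $\exp((ga_\alpha)_{(0)})$. In the new coordinates, $P$ has symbol $\pm a_\beta$. In fact $P=\pm a_\beta$, because terms $g(\gamma)\partial\gamma_\alpha$ cannot have the positive weight $\beta$. Now exchange $(a_\beta,\gamma_\beta)$ with $(\gamma_\beta,-a_\beta)$ and invert $\gamma_\beta$.

**Step 2.** Put $u_i=P^{-1}\partial P/\partial\gamma_i$ and $\partial u=P^{-1}\partial P$. Choose $h\in\mathfrak h$ with $\beta(h)=-1$. On $\mathcal D(U)\otimes\pi$ define
$$\vartheta(g)=g,\qquad\vartheta(b_x)=b_x+\kappa(x|h)\partial u,\qquad \vartheta(a_i)=a_i-u_ib_h-\tfrac12\kappa(h|h)u_i\partial u .$$
This preserves the defining brackets, because
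$$[a_{i\,\lambda}\partial u]=(\lambda+\partial)u_i,\qquad [u_ib_{h\,\lambda}b_x]=\kappa(h|x)(\lambda+\partial)u_i,$$
$$[a_{i\,\lambda}u_jb_h]+[u_ib_{h\,\lambda}a_j]=0,\qquad [u_ib_{h\,\lambda}u_jb_h]=\kappa(h|h)u_j(\lambda+\partial)u_i,$$
$$[a_{i\,\lambda}u_j\partial u]+[u_i\partial u\,_\lambda a_j]=2u_j(\lambda+\partial)u_i .$$
It is an automorphism, with inverse obtained by replacing $P$ by $P^{-1}$.

Let $\kappa\ne0$. The vector $Pe^{-\beta}$ is killed by the non-negative modes of $\vartheta(g)$ and $\vartheta(a_i)$. It has highest weight $-\beta$ for the fields $\vartheta(b_x)$, and
$$T(Pe^{-\beta})=-\kappa^{-1}\vartheta(b_\beta)_{(-1)}Pe^{-\beta}.$$
Hence $e^{-\beta}\mapsto Pe^{-\beta}$ extends to a $\vartheta$-semilinear bijection of $\mathcal D(U)\otimes\pi_{-\beta}$ commuting with $T$. Since $Y(v,w)A=e^{wT}Y(A,-w)v$, it transforms the screening operator of $e^{-\beta}$ into that of $Pe^{-\beta}$. For non-resonant $\beta$, (2) therefore gives
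$$\ker Q_\beta\subset\vartheta\big(\mathcal D(U)\otimes\pi^\perp\otimes\mathrm{Vir}_\beta\big). \tag{3}$$

The maps $\vartheta^{\pm1}$ are polynomial in $\kappa$, and $\mathrm{Vir}_\beta$ is a subbundle. So the right side of (3) also contains $K^{\lim}_\beta$, at every level.

Finally, the symbols of $\mathcal D(U)\otimes\pi^\perp\otimes\mathrm{Vir}_\beta$ are functions on $(T^*U\times\mathfrak h/s_\beta)_\infty$. The automorphism induced by $\vartheta$ on $X'=T^*U\times\mathfrak h$ lies over the identity of $\mathfrak h$. Transporting $1\times s_\beta$ and its quotient map by this automorphism gives the required $\sigma$ and $X'\to Z$. ∎

### Proof of Theorem 2 and of "if" in Theorem 1

Let $K$ be the intersection in question, viewed inside $\mathcal F^\varnothing_0$. By Proposition 5, $\operatorname{gr}K$ is $\beta$-even for $\beta\notin I$.

Suppose $\beta\in I=\Pi_0$. All symbols of $\mathcal F_0^{\Pi_0}$ are pulled back along $X\to\mathfrak g_{-1/2}\times\mathfrak g_0$. The reflection $s_\beta$ acts over $\mathfrak g_0$ on the regular locus of $\widetilde{\mathfrak g}_0$, fixing $\{\beta=0\}$ pointwise. Restricting to a stable open subset of the big cell shows that $\operatorname{gr}K$ is $\beta$-even in this case too.

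Lemma 4 gives $\operatorname{gr}K=\operatorname{gr}\mathcal W$. Let $A\in K$ have conformal weights at most $n$. Subtract an element of $\mathcal W$ with the same symbol and with weights at most $n$, and repeat. The process stops, because $F^d$ contains no nonzero vector of weight less than $d$. Hence $A\in\mathcal W$. ∎

## 5. A fibre functor

For the converse we need to detect that a certain map of $\widehat{\mathfrak g}$-modules is not injective.

Let $\kappa\in\mathbb Q\setminus\{0\}$. Choose a countable field $\Bbbk\subset\mathbb C$ over which $\mathfrak g$, its root decomposition and the formulas in (A) and (B) are defined. In this section, modules are smooth $\widehat{\mathfrak g}$-modules of level $k$ over $\Bbbk$ that are sums of integral $\mathfrak h$-weight spaces. Choose a complex weight $\nu$ whose coordinates are algebraically independent over $\Bbbk$.

Over $\Bbbk$, define
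$$\mathfrak a=\{x\in\mathfrak g[t^{-1}]:x(\infty)\in\mathfrak n^-,\ x(-1)\in\mathfrak b\},\qquad\psi(x)=-\nu(x(-1)).$$
Then $\psi$ is a character of $\mathfrak a$, and $\mathfrak g[t^{\pm1}]=\mathfrak a\oplus\mathfrak g[t]$. Also $\mathfrak a=\mathfrak a_0\oplus\mathfrak ht^{-1}$, where $\mathfrak a_0$ is defined by $x(-1)\in\mathfrak n$. Put
$$\operatorname{Fib}(M)=\mathbb C_\psi\otimes_{U(\mathfrak a)}M .$$
This functor is right exact and inherits the $\mathfrak h$-weight grading. By PBW, $\mathbb V_\mu$ is free over $U(\mathfrak a)$ on $V_\mu$, and $\operatorname{Fib}(\mathbb V_\mu)=V_\mu$.

**Lemma 6.** *If $v_1,\dots,v_r\in M$ have linearly independent images in $\operatorname{Fib}(M)$, then they are independent over $U(\mathfrak a)$.*

*Proof.* Choose functionals $\ell_i$ on $\operatorname{Fib}(M)$, each supported on a single weight $\mu_i$, with $\det(\ell_i(v_j))\ne0$.

We use a construction from [KL]. By expansion at $t=0$, the algebra $\mathfrak g[t^{\pm1},(1+t)^{-1}]$ acts projectively on $\operatorname{Hom}_\Bbbk(M,\mathbb C)$. Consider the functionals killed by all elements that vanish to sufficiently high order at $-1$ and $\infty$. By density and the residue theorem, they form a smooth $\widehat{\mathfrak g}\oplus\widehat{\mathfrak g}$-module of level $(k,k)$, with one factor at each point.

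Use the Iwahori subalgebras given by $\mathfrak b$ at $-1$ and by $\mathfrak b^-$ at $\infty$. Then $\ell_i$ is a highest weight vector of weight $(\nu,-\nu-\mu_i)$. Since $\kappa\ne0$ and $\nu$ is transcendental, the corresponding Verma module is simple [KK]. So $\ell_i$ generates this Verma module.

Let $\widehat{\mathfrak n}$ be the sum of the two positive nilpotent subalgebras, with the principal grading. By simplicity, the degree-$d$ part of this module pairs perfectly with $U(\widehat{\mathfrak n})_d$. Taylor expansion embeds $U(\mathfrak a_0)$ into $\prod_dU(\widehat{\mathfrak n})_d$, by PBW.

Suppose there is a nontrivial relation
$$\sum_{j,l}u_{jl}\,p_l\,v_j=0,$$
where $u_{jl}\in U(\mathfrak a_0)$ and the $p_l$ are distinct monomials in $S(\mathfrak ht^{-1})$. Let $d$ be the least degree occurring in the expansions of the $u_{jl}$, and let $\bar u_{jl}$ be their components of degree $d$.

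Apply to the relation a functional $\ell'$ of degree $d$ in the module generated by $\ell_i$. This gives
$$\sum_{j,l}\langle\ell',\bar u_{jl}\rangle\,p_l(\nu)\,\ell_i(v_j)=0.$$
The pairings are perfect and $(\ell_i(v_j))$ is invertible. Hence $\sum_l\bar u_{jl}\,p_l(\nu)=0$ for each $j$. The $\bar u_{jl}$ are defined over $\Bbbk$, and the numbers $p_l(\nu)$ are linearly independent over $\Bbbk$. So all $\bar u_{jl}$ vanish, a contradiction. ∎

**Lemma 7.** *If $Z$ has a finite filtration whose factors are subquotients of $\mathbb V_\mu$, then every weight of $\operatorname{Fib}(Z)$ is a weight of $V_\mu$.*

*Proof.* Let $n=\dim V_\mu$, and filter $U=U(\mathfrak a)$ by total pole order. Then $\dim U_{\le r}=e^{O(\sqrt r)}$. If $U^n$ contained $n+1$ independent vectors, we would have $(n+1)\dim U_{\le r}\le n\dim U_{\le r+c}$ for a fixed $c$ and all $r$. This would force exponential growth. So $\mathbb V_\mu$ contains at most $n$ vectors independent over $U$.

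For a submodule $M\subset\mathbb V_\mu$, Lemma 6 now gives
$$\dim\operatorname{Fib}(M)+\dim\operatorname{Fib}(\mathbb V_\mu/M)\le n.$$
By right exactness, $\operatorname{Fib}(M)\to V_\mu$ is therefore injective. Right exactness also handles quotients and extensions. ∎

## 6. Resonant levels

Suppose that $\beta\notin I$ is resonant at $\kappa=\kappa_0$, with $\kappa_\beta=p/q$. Let $\omega$ be the fundamental weight of $\beta$, and put
$$\lambda=p\omega,\qquad\lambda'=\lambda-\beta.$$
Both weights are dominant, and $\lambda\perp I$. For $\alpha\in\Pi\setminus I$ we have $(\lambda|\alpha)/\kappa_0=q\,\delta_{\alpha\beta}$, so all $S_\alpha$ are defined on $\mathbb W^I_\lambda$. Moreover $S_\alpha e^\lambda=0$ for $\alpha\ne\beta$. Put $u=S_\beta e^\lambda$.

We will find a nonzero vector in $\mathcal F^I_\lambda$ killed by all screening operators, and then multiply it by $e^{-\lambda}$. The choice of $\lambda$ is suggested by Lusztig's quantum Frobenius, but the proof does not use quantum groups.

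### Step 1: $u$ is a limit of descendants of $e^{\lambda'}$

Let $\kappa$ vary, and put $a=-(p-1)/\kappa_\beta$ and $b=-1/\kappa_\beta$. Then, for a suitable exponent $c$,
$$Y(\xi_\beta,w)Y(e^\omega,z)e^{\lambda-\omega}=z^cw^a(w-z)^b\sum_{i,j\ge0}x_{ij}w^iz^j.$$
Here $x_{ij}\in\mathbb W^I_{\lambda'}$ has depth $i+j+1$ and is a Laurent polynomial in $\kappa$. At $\kappa_0$ we have $a+b=-q$, and so $u=x_{q-1,0}$.

Take $\kappa$ irrational, so that $a,b,a+b\notin\mathbb Z$. The normalized, analytically continued beta integral is a functional on $w^a(w-1)^b\,\mathbb C[w^{\pm1},(w-1)^{-1}]$. It kills derivatives, and it sends $w^{a+i}(w-1)^b$ to $(a+1)_i/(a+b+2)_i$, where $(x)_i$ is the rising factorial.

The vectors $e^\omega$ and $e^{\lambda-\omega}$ generate copies of $V_\omega$ and $V_{\lambda-\omega}$. For $v,v'$ in these copies, apply the functional to the depth-$q$ part of $Y(\xi_\beta,w)Y(v,1)v'$. By (1), this defines a $\mathfrak g$-map $V_\omega\otimes V_{\lambda-\omega}\to\mathbb W^I_{\lambda'}$. Hence
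$$\tilde u(\kappa)=(a+b+2)_{q-1}\sum_{i+j=q-1}\frac{(a+1)_i}{(a+b+2)_i}\,x_{ij}$$
is $\mathfrak g$-finite.

At irrational $\kappa$, the submodule of $\mathfrak g$-finite vectors in $\mathbb W^I_{\lambda'}$ equals $U(\widehat{\mathfrak g})e^{\lambda'}$. Indeed, the two agree in depth zero by (A). A nonzero quotient would contain a singular vector of some integral weight $\eta$ and depth $n>0$. The Sugawara construction would then give
$$(\eta|\eta+2\rho)-(\lambda'|\lambda'+2\rho)=2\kappa n,$$
which is impossible. Thus $\tilde u(\kappa)\in U(\widehat{\mathfrak g})e^{\lambda'}$ for irrational $\kappa$.

The family $\tilde u$ is a Laurent polynomial in $\kappa$. Each term with $i<q-1$ contains the factor $a+b+q$, which vanishes at $\kappa_0$. Therefore
$$\tilde u(\kappa_0)=(a+1)_{q-1}\,u.$$
The scalar is nonzero, because $a=-(p-1)q/p\notin\mathbb Z$. This uses $p\ge2$.

### Step 2: a Weyl module mapping into the joint kernel

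Work over $\Bbbk$. Put $\varepsilon=\kappa-\kappa_0$ and $R=\Bbbk[\kappa]_{(\varepsilon)}$. Let $\iota:\mathbb V_{\lambda',R}\to\mathbb W^I_{\lambda',R}$ be the canonical map. Step 1, applied with $\kappa$ transcendental over $\Bbbk$, gives $\varepsilon^n\tilde u=\iota(y)$ for some $n\ge0$ and some $y$.

The map $\varepsilon^{-n}\iota$, reduced modulo $\varepsilon$, sends the submodule generated by $y$ onto $Z=U(\widehat{\mathfrak g})u$. It kills the intersection of that submodule with $\varepsilon^{n+1}\mathbb V_{\lambda',R}$. Filtering by powers of $\varepsilon$, we see that $Z$ satisfies the hypothesis of Lemma 7 with $\mu=\lambda'$. Since $\lambda>\lambda'$, the weight $\lambda$ does not occur in $\operatorname{Fib}(Z)$.

It does occur in $\operatorname{Fib}(M)$, where $M=U(\widehat{\mathfrak g})e^\lambda\subset\mathbb W^I_\lambda\subset\mathbb W^\varnothing_\lambda$. To see this, let $\langle\,\cdot\,\rangle$ denote the coefficient of $e^{\nu+\lambda}$ in $\mathbb W^\varnothing_{\nu+\lambda}$, and put $\ell(A)=\langle Y(A,1)e^\nu\rangle$. For $x\in\mathfrak g[t^{-1}]$, the Ward identity reads
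$$\ell(xA)=\langle x(\infty)_{(0)}Y(A,1)e^\nu\rangle-\langle Y(A,1)\,x(-1)_{(0)}e^\nu\rangle .$$
For $x\in\mathfrak a$ the right side is $\psi(x)\ell(A)$. Since $\ell(e^\lambda)=1$, the image of $e^\lambda$ in $\operatorname{Fib}(M)$ is nonzero.

The surjection $S_\beta:M\to Z$ is therefore not injective. The module $M$ is a quotient of $\mathbb V_\lambda$. So the lowest-depth part of the kernel contains some $V_\eta$, killed by $t\mathfrak g[t]$. Extending scalars to $\mathbb C$, we obtain a nonzero homomorphism
$$\phi:\mathbb V_\eta\to\mathbb W^I_\lambda,\qquad S_\alpha\phi=0\quad\text{for all }\alpha\notin I.$$

### Step 3: $H_f^0(\phi)\ne0$

We may compose with the inclusion into $\mathbb W^\varnothing_\lambda$. Let $d$ be maximal with $\phi(V_\eta)\subset F^d$. Let $\Sigma\ne0$ be the image of $\phi(V_\eta)$ in $\operatorname{gr}^d\subset\mathcal O(\widetilde X_\infty)$.

*The space $\Sigma$ does not vanish on $X_\infty$.* For $n\ge0$, the mode $x_{(n)}$ acts on symbols by the vector field of $xt^n$ plus multiplication by a function. These modes preserve $\Sigma$. So the ideal generated by $\Sigma$ is stable under the vector fields of $\mathfrak g[t]$.

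The space $\Sigma$ consists of functions on some finite jet space. The map $G\times X\to\widetilde{\mathfrak g}$ is smooth, and hence so is the induced map of jet spaces. If $\Sigma$ vanished on $X_\infty$, its zero set would therefore contain an open set. This contradicts $\Sigma\neq0$.

*Construction of cocycles.* Let $C_+\subset C(\mathbb V_\eta)$ be generated from $V_\eta$ by the Kac–Wakimoto fields $J^x$ ($x\in\mathfrak g_{\le0}$), $\varphi^\alpha$ and $\Phi_\alpha$ [KW]. It is a subcomplex with finite-dimensional conformal weight spaces. Its associated graded is the Chevalley complex of $\mathfrak g_{>0}[t]$ with coefficients in
$$\mathcal O\big((f+\mathfrak g_{\ge-1/2})_\infty\big)\otimes V_\eta=\mathcal O\big((N_+)_\infty\times\mathcal S_\infty\big)\otimes V_\eta .$$
This module is cofree, so the higher cohomology vanishes. Consequently every degree-zero cocycle of $\operatorname{gr}C_+$ lifts to a cocycle of $C_+$.

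Extend a basis of $V_\eta$, viewed as constant functions on $\mathcal S$, to $N_+$-equivariant functions on $f+\mathfrak g_{\ge-1/2}$. These functions form a basis of $V_\eta$ at every point. Lift them to cocycles $c_j\in C_+$.

Define a restriction map $\operatorname{gr}C(\mathbb W_\lambda^\varnothing)\to\mathcal O(X_\infty)$ by setting the ghosts to zero, giving the $\Phi_\alpha$ the values imposed by the constraints, and restricting to $X_\infty$. Since $\Sigma$ does not vanish there, the class of some $\phi(c_j)$ in $\operatorname{gr}^d$ has nonzero restriction.

*This cocycle is not exact.* The constraints and their derivatives form part of a coordinate system. Hence the classical BRST complex $\operatorname{gr}C(\mathbb W^\varnothing_\lambda)$ has no cohomology in negative degrees. If $\phi(c_j)$ had a primitive, we could therefore modify that primitive by coboundaries until it lay in $F^d$. The class of $\phi(c_j)$ in $\operatorname{gr}^d$ would then be a classical coboundary. Such coboundaries lie in the ideal generated by the ghosts and the constraints, so they restrict to zero. This is a contradiction.

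By (C), we have found
$$0\neq A\in\mathcal F^I_\lambda,\qquad Q_\alpha A=0\quad\text{for all }\alpha\notin I.$$

### Step 4: a vector outside $\mathcal W$

The product of $Y(e^{-\lambda},z)$ with the screening current of $\alpha$ has the factor $(z-w)^{(\lambda|\alpha)/\kappa_0}$, which is a polynomial. So the two fields commute up to a constant sign. All coefficients of $Y(e^{-\lambda},z)A$ therefore lie in $\bigcap_\alpha\ker Q_\alpha\subset\mathcal F^I_0$.

Up to an overall power of $z$, this series is
$$\exp\Big(-\sum_{n>0}\frac{b_{\lambda(-n)}}{\kappa_0\,n}z^n\Big)\sum_{j=0}^rA_jz^{-j}=\sum_nB_nz^n,\qquad A_0\ne0.$$
Let $d$ be maximal such that all $A_j$ lie in $F^d$, and let $\bar A_j$ be their classes in $\operatorname{gr}^d$. Let $y$ be the symbol of $-b_\lambda/\kappa_0$. For $n\ge0$, the class of $B_n$ in $\operatorname{gr}^d$ is
$$\frac{y^n\,G(n)}{(n+r)!},\qquad G(n)=\sum_{j=0}^r\frac{(n+r)!}{(n+j)!}\,y^j\bar A_j .$$
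The factorial ratios are polynomials in $n$ of distinct degrees. So $G$ is a nonzero polynomial with coefficients in the field $\mathbb C(X_\infty)$.

Suppose that all $B_n$ lie in $\mathcal W$. Then these classes are invariant under the birational action of $W$ from Section 3. Put $\zeta=y/s_\beta y$ and $G'=s_\beta G$. We obtain $\zeta^nG(n)=G'(n)$ for all $n\ge0$, and hence the polynomial identity
$$G'(n+1)\,G(n)=\zeta\,G'(n)\,G(n+1).$$
Comparing leading coefficients gives $\zeta=1$. This is false, because $s_\beta\lambda\ne\lambda$.

So some $B_n$ lies in the joint kernel but not in $\mathcal W$. This completes the proof of Theorem 1. ∎

## 7. Proof of Theorem 3

We use the notation of [G1]. Put
$$\mathcal H=H(C_k',d_{\rm st})=H\big(V^k(\mathfrak g)\otimes F^{\rm ch}(\mathfrak g_{>0}),d_{\rm st}\big),$$
where the equality is the Kac–Wakimoto decomposition. Genra's theorem holds at every level that is generic in the sense of [G1, Definition 4.5], that is, whenever
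$$\mathcal H\cong V^{\tau_k}(\mathfrak g_0)\otimes H(\mathfrak g_{>0},\mathbb C). \tag{4}$$
We prove (4) for $\kappa\notin\Lambda$ by a Casimir argument in the style of Kostant.

Grade the complex by *energy*: the currents and the $\varphi_\alpha$ have energy $1$, and the $\varphi^\alpha$ have energy $0$. This is the grading of a $d_{\rm st}$-closed conformal vector, the sum of the Sugawara and ghost vectors. Its class $L^{\rm tot}$ has degree zero for the good grading, so it lies in $V^{\tau_k}(\mathfrak g_0)$.

Define $\rho_+\in\mathfrak h$ by $(\rho_+|x)=\frac12\operatorname{str}_{\mathfrak g_{>0}}\operatorname{ad}x$ for $x\in\mathfrak g_0$. It is central in $\mathfrak g_0$ and is a rational combination of roots. The only nonzero products $J^x_{(n)}L^{\rm tot}$ with $n\ge0$ are
$$J^x_{(1)}L^{\rm tot}=J^x,\qquad J^x_{(2)}L^{\rm tot}=2\epsilon(\rho_+|x),$$
for a sign $\epsilon$ that will not matter.

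Let $L$ be the Sugawara vector of $V^{\tau_k}(\mathfrak g_0)$ [G1, Lemma 3.4]. The difference $L^{\rm tot}-L-\epsilon\kappa^{-1}\partial J^{\rho_+}$ is killed by all $J^x_{(n)}$ with $n\ge0$, and hence by $L_0$. It has weight two, so it is zero.

Consider a vector killed by $t\mathfrak g_0[t]$ which is a $\mathfrak g_0$-highest weight vector of weight $\mu$ in the root lattice. On it, $L_0^{\rm tot}$ acts by
$$\frac{(\mu|\mu+2\rho_0)-2\epsilon(\mu|\rho_+)}{2\kappa}\in\kappa^{-1}\Lambda,$$
where $\rho_0$ is the Weyl vector of $\mathfrak g_0$. Since $\kappa\notin\Lambda$, this is never a positive integer.

The energy-zero part of $\mathcal H^i$ is $H^i(\mathfrak g_{>0},\mathbb C)$. Consider the natural map from the $\widehat{\mathfrak g}_0$-module induced from this space to $\mathcal H^i$. On both sides $L^{\rm tot}_0$ acts by the energy. The kernel and cokernel have finite-dimensional energy spaces and vanish in energy zero. If either were nonzero, its lowest energy space would contain a highest weight vector of positive integral energy, which we have excluded. So the map is an isomorphism, and (4) holds. ∎
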